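# A short proof of the sum and tensor theorems for quantitative effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bacci, Mardare, Panangaden and Plotkin proved that the sum and tensor of two basic quantitative equational theories present the coproduct and tensor of their monads on metric spaces. We give a short, self-contained proof. For the tensor, the key step is that two homomorphisms out of a free model agree on the generators. The proof treats metric and complete metric spaces together, and removes the continuity hypothesis from the complete case.

## 1. Known results and what is new

**Known results.** Quantitative equational theories and their free models are due to Mardare, Panangaden and Plotkin [4]. The sum and tensor theorems are due to Bacci, Mardare, Panangaden and Plotkin [2, 3], with full proofs in [1]. They are proved there for basic theories on metric spaces (Theorems 5.3 and 6.16) and for continuous theories on complete metric spaces (Theorems 5.4 and 6.17).

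The proof in [1] imports free models from [4] and a monadicity theorem from [2]. For the sum, it then invokes a theorem of Kelly [5]. For the tensor, it develops pre-operations of arbitrary strong functors, introduces "exhaustive" sets of them, and transfers these sets from a signature functor to its monad. This takes eight propositions and two corollaries. It also uses the enriched Yoneda lemma and Kock's correspondence between strengths and enrichments.

I know of no simpler proof of the full statement. The related results are these.

- Over sets, the theory goes back to Freyd [6] and Manes [7]; see [8, §3].
- Sums and tensors have been developed for enriched Lawvere theories [9] and for enriched presentations [10, §7]. Using them here requires their general theory and a translation of quantitative axioms into it (see [11, 12]).
- Adámek [13] treats coproducts of the monads of varieties of quantitative algebras.
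- Monadicity has been proved in more general relational settings [14, 15].

**What is new.**

1. The theory of exhaustive sets is replaced by one identity, equation (5) below, which follows at once from freeness. No signature functors or enriched category theory are used.
2. The whole proof is elementary. The results that [1] imports are either avoided or proved here in a few lines each.
3. On complete metric spaces, both theorems are obtained for all basic theories, continuous or not.

The four lemmas are versions of known facts and are credited where they appear.

## 2. Definitions and statement

The definitions are those of [1].

**Spaces.** Let $\mathcal C$ be either $\mathbf{Met}$, the category of metric spaces with distances in $[0,\infty]$ and nonexpansive maps, or its full subcategory $\mathbf{CMet}$ of complete spaces. Products carry the supremum metric. The monoidal product $V\square X$ is $V\times X$ with the sum metric.

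The space $[V,X]$ of nonexpansive maps has the supremum metric and evaluation maps $\mathrm{ev}_v:[V,X]\to X$. If $\underline n$ has $n$ points at mutual distance $\infty$, then $[\underline n,X]=X^n$.

**Theories.** Let $\Sigma$ be a set of operation symbols of finite arity. A *$\Sigma$-algebra* is an object $A$ of $\mathcal C$ with a nonexpansive map $f^A:A^n\to A$ for each $n$-ary $f\in\Sigma$. *Homomorphisms* are nonexpansive maps that preserve the operations.

Write $s[\iota]$ for the value of a term $s$ under an assignment $\iota$ of the variables. An algebra satisfies the axiom

$$\{s_1=_{\varepsilon_1}t_1,\ \dots,\ s_k=_{\varepsilon_k}t_k\}\vdash s=_\varepsilon t$$

if $d(s[\iota],t[\iota])\le\varepsilon$ whenever $d(s_i[\iota],t_i[\iota])\le\varepsilon_i$ for all $i$. The indices are nonnegative rationals. The axiom is *basic* if all the $s_i$ and $t_i$ are variables.

We specify a theory $\mathcal U$ by a set of axioms, and call it basic if these are basic. Passing to the deductive closure, as [1] does, leaves the models unchanged because the deduction rules are sound. Let $\mathrm{Mod}(\mathcal U)$ be the category of models in $\mathcal C$, and let $T_{\mathcal U}$ be the free-model monad on $\mathcal C$ (Lemma 1).

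Let $\mathcal U,\mathcal U'$ have disjoint signatures $\Sigma,\Sigma'$. Their *sum* $\mathcal U+\mathcal U'$ has the axioms of both. Their *tensor* $\mathcal U\otimes\mathcal U'$ has, in addition, the axiom

$$\vdash f\big(g(x_{11},\dots,x_{1m}),\dots,g(x_{n1},\dots,x_{nm})\big)=_0 g\big(f(x_{11},\dots,x_{n1}),\dots,f(x_{1m},\dots,x_{nm})\big)\tag{1}$$

for each $n$-ary $f\in\Sigma$ and $m$-ary $g\in\Sigma'$. These axioms say that every $g^A:A^m\to A$ is a $\Sigma$-homomorphism. Equally, they say that every $f^A:A^n\to A$ is a $\Sigma'$-homomorphism.

**Monads.** We write $\mathrm{EM}(T)$ for the category of Eilenberg–Moore algebras of a monad $T$, and speak of *$T$-algebras* and *$T$-morphisms*. A functor is *concrete* if it commutes with the forgetful functors to $\mathcal C$.

A *strength* for an endofunctor $F$ is a natural map $\tau:V\square FX\to F(V\square X)$ satisfying the usual unit and associativity laws. A natural transformation is *strong* if it commutes with the strengths. A monad is strong if its functor, unit and multiplication are. The functor $[V,-]$ has the strength $(w,h)\mapsto(v\mapsto(w,hv))$.

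Let $T,T'$ be strong monads. The *$V$-th power* $(A,b)^V$ of a $T'$-algebra $(A,b)$ is $[V,A]$ with the structure map

$$\bar b(u)(v)=b\big(T'(\mathrm{ev})(\tau(v,u))\big),\qquad\text{where }\mathrm{ev}:V\square[V,A]\to A.\tag{2}$$

A *tensor algebra* is a triple $(A,a,b)$, where $(A,a)$ is a $T$-algebra and $(A,b)$ is a $T'$-algebra, such that:

> **(T)** For every $V\in\mathcal C$ and every strong natural transformation $\gamma:[V,-]\Rightarrow T$, the map $a\gamma_A$ is a $T'$-morphism $(A,b)^V\to(A,b)$.

Morphisms of tensor algebras preserve both structures. If their forgetful functor to $\mathcal C$ has a left adjoint, the induced monad is the *tensor* $T\otimes T'$.

**Theorem.** *Let $\mathcal C$ be $\mathbf{Met}$ or $\mathbf{CMet}$, and let $\mathcal U,\mathcal U'$ be basic theories with disjoint signatures.*

*(a) The tensor $T_{\mathcal U}\otimes T_{\mathcal U'}$ exists and is $T_{\mathcal U\otimes\mathcal U'}$.*

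*(b) $T_{\mathcal U+\mathcal U'}$ is the coproduct of $T_{\mathcal U}$ and $T_{\mathcal U'}$, both among all monads and among strong monads on $\mathcal C$.*

## 3. Free models

A distance in a product is at most $\varepsilon$ exactly when it is so in every coordinate. Hence products of models are models. So are subalgebras of models, where in $\mathbf{CMet}$ we take closed subalgebras.

In particular, if $A$ is a model, then so is $[V,A]$ with the pointwise operations. Indeed, it is closed in $\prod_{v\in V}A$, and it is a subalgebra because the operations of $A$ are nonexpansive.

The first lemma is Birkhoff's construction of free algebras. A syntactic construction is given in [4].

**Lemma 1.** *For every theory $\mathcal U$ and every $X\in\mathcal C$, there are a model $TX$ and a nonexpansive map $\eta:X\to TX$ with the following property. For each nonexpansive map $h:X\to A$ into a model, there is a unique homomorphism $h^\sharp:TX\to A$ with $h^\sharp\eta=h$.*

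*Proof.* Each pair $(A,h)$ gives a pseudometric $d(s[h],t[h])$ on the set of terms over the points of $X$. These pseudometrics form a set, so we can choose a set of pairs $(A_i,h_i)$ realizing all of them.

Let $\eta=\langle h_i\rangle_i:X\to\prod_iA_i$. Let $TX$ be the subalgebra of all elements $s[\eta]$, or its closure if $\mathcal C=\mathbf{CMet}$. It is a model. Given $(A,h)$, there is an $i$ such that, for all $s,t$,

$$d(s[h],t[h])=d(s[h_i],t[h_i])\le d(s[\eta],t[\eta]).$$

So $s[\eta]\mapsto s[h]$ is a well-defined homomorphism, and it is the only one extending $h$. In $\mathbf{CMet}$ it extends uniquely to the closure, since $A$ is complete. ∎

The monad $T=T_{\mathcal U}$ is given by $Tk=(\eta k)^\sharp$ and $\mu_X=(\mathrm{id}_{TX})^\sharp$. Note that both are homomorphisms.

Each model $A$ has a *structure map* $a=(\mathrm{id}_A)^\sharp:TA\to A$. Uniqueness in Lemma 1 shows that $h^\sharp=a\circ Th$, that $(A,a)$ is a $T$-algebra, and that homomorphisms are $T$-morphisms.

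The next lemma is [2, Theorem 4.2] in the case of $\mathbf{Met}$. Its proof is the only place where the form of basic axioms is used.

**Lemma 2.** *If $\mathcal U$ is basic, then $A\mapsto(A,a)$ is a concrete isomorphism $\mathrm{Mod}(\mathcal U)\cong\mathrm{EM}(T_{\mathcal U})$.*

*Proof.* Let $(A,a)$ be any $T$-algebra. Since $a\eta=\mathrm{id}$, the only operations on $A$ that can make $a$ a homomorphism are

$$f^A(x_1,\dots,x_n)=a\big(f(\eta x_1,\dots,\eta x_n)\big).\tag{3}$$

These are nonexpansive. For $u_1,\dots,u_n\in TA$, evaluate the law $a\mu=a\circ Ta$ at $f(\eta u_1,\dots,\eta u_n)\in TTA$. This gives

$$a\big(f(u_1,\dots,u_n)\big)=a\big(f(\eta au_1,\dots,\eta au_n)\big)=f^A(au_1,\dots,au_n),$$

so $a$ is a homomorphism.

Suppose an assignment $\iota$ in $A$ satisfies the premises of an axiom with conclusion $s=_\varepsilon t$. The premises only bound distances between variables, and $\eta$ is nonexpansive. So $\eta\iota$ satisfies them in the model $TA$, and $d(s[\eta\iota],t[\eta\iota])\le\varepsilon$. Applying the homomorphism $a$ gives $d(s[\iota],t[\iota])\le\varepsilon$.

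Thus $(A,a)$ comes from exactly one model. Finally, a $T$-morphism $k$ preserves the operations (3), because $Tk$ is a homomorphism and $Tk\circ\eta=\eta k$. ∎

The third lemma lets us ignore all strength conditions. Its first part is a standard fact about well-pointed categories; see [17, Proposition 3.4] and [18]. For $v\in V$, define $j_v:X\to V\square X$ by $j_v(x)=(v,x)$.

**Lemma 3.** *Every strength of an endofunctor $F$ of $\mathcal C$ is given by*

$$\tau(v,u)=F(j_v)(u).\tag{4}$$

*Hence strengths are unique, and every natural transformation between strong functors is strong. Each $T_{\mathcal U}$ is a strong monad.*

*Proof.* When $V$ is the one-point space $1$, equation (4) is the unit law. Naturality along $v:1\to V$ gives the general case. A natural transformation $\theta:F\Rightarrow G$ satisfies $\theta\circ Fj_v=Gj_v\circ\theta$, so it is strong.

For $T=T_{\mathcal U}$, extend the map $x\mapsto(v\mapsto\eta(v,x))$ to a homomorphism $TX\to[V,T(V\square X)]$. Its composite with $\mathrm{ev}_v$ is $(\eta j_v)^\sharp=Tj_v$. Uncurrying it shows that (4) defines a nonexpansive map.

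Naturality and the two strength laws follow by applying $T$ to the identities

$$(k\square l)\,j_v=j_{kv}\,l,\qquad j_*=\mathrm{id},\qquad j_{(v,w)}=j_vj_w,$$

where the unitor and associator are suppressed. The unit and multiplication are strong because they are natural. ∎

## 4. The tensor: proof of (a)

Put $T=T_{\mathcal U}$ and $T'=T_{\mathcal U'}$. The notation $h^\sharp$ refers to $T$. By Lemma 2, a space with a $T$-algebra structure $a$ and a $T'$-algebra structure $b$ is the same thing as a model $A$ of $\mathcal U+\mathcal U'$, and the morphisms agree. We show that $A$ satisfies (T) if and only if it satisfies (1).

By (4), formula (2) says that $\mathrm{ev}_v\circ\bar b=b\circ T'(\mathrm{ev}_v)$ for every $v$. The structure map of the pointwise $\mathcal U'$-model $[V,A]$ satisfies the same equations, since each $\mathrm{ev}_v$ is a homomorphism. So it equals $\bar b$. By Lemma 2, condition (T) therefore says that every $a\gamma_A:[V,A]\to A$ preserves the pointwise $\Sigma'$-operations.

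**(T) implies (1).** Let $f\in\Sigma$ be $n$-ary. The formula

$$\gamma_X(x_1,\dots,x_n)=f(\eta x_1,\dots,\eta x_n)$$

defines a natural transformation $[\underline n,-]\Rightarrow T$, which is strong by Lemma 3. By (3), $a\gamma_A=f^A$. So $f^A$ is a $\Sigma'$-homomorphism, which is (1).

**(1) implies (T).** Let $g\in\Sigma'$ be $m$-ary and let $h_1,\dots,h_m\in[V,A]$. With $g$ acting pointwise, we have

$$g(h_1,\dots,h_m)^\sharp=g(h_1^\sharp,\dots,h_m^\sharp).\tag{5}$$

Indeed, the right side is a $\Sigma$-homomorphism $TV\to A^m\to A$ by (1), and its composite with $\eta$ is $g(h_1,\dots,h_m)$.

Now let $\gamma:[V,-]\Rightarrow T$ be natural, and put $p=\gamma_V(\mathrm{id}_V)\in TV$. By naturality,

$$a\gamma_A(h)=a\big(Th(p)\big)=h^\sharp(p)\qquad\text{for all }h\in[V,A].$$

So (5), evaluated at $p$, says that $a\gamma_A$ preserves $g$. This is (T).

Both arguments include constants, that is, $n=0$ or $m=0$. The category of tensor algebras is therefore concretely isomorphic to $\mathrm{Mod}(\mathcal U\otimes\mathcal U')$. By Lemma 1, its forgetful functor has a left adjoint, and the induced monad is $T_{\mathcal U\otimes\mathcal U'}$. ∎

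Since (1) is symmetric, this also shows that exchanging $T$ and $T'$ in (T) gives an equivalent condition. Either form is allowed in [1].

## 5. The sum: proof of (b)

A monad map $\sigma:T\to S$ induces a concrete functor $\sigma^*:\mathrm{EM}(S)\to\mathrm{EM}(T)$, given by $(A,a)\mapsto(A,a\sigma_A)$. Clearly $(\rho\sigma)^*=\sigma^*\rho^*$. We need the following textbook fact [16, Theorem 3.6.3].

**Lemma 4.** *Every concrete functor $\Phi:\mathrm{EM}(S)\to\mathrm{EM}(T)$ is $\sigma^*$ for exactly one monad map $\sigma:T\to S$.*

*Proof.* A monad map is a natural transformation satisfying

$$\sigma_X\eta^T_X=\eta^S_X,\qquad \sigma_X\mu^T_X=(\mu^S_X\sigma_{SX})\circ T\sigma_X.\tag{6}$$

If $\Phi=\sigma^*$, these laws say that $\sigma_X$ is the unique $T$-morphism from the free algebra $(TX,\mu^T_X)$ to $\Phi(SX,\mu^S_X)$ that extends $\eta^S_X$. This proves uniqueness.

For existence, define $\sigma_X$ to be that morphism. It is natural: for $k:X\to Y$, both $Sk\circ\sigma_X$ and $\sigma_Y\circ Tk$ are $T$-morphisms extending $\eta^S_Yk$.

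For any $S$-algebra $(A,a)$, the map $a:SA\to A$ is an $S$-morphism. So $a\sigma_A$ is a $T$-morphism $TA\to\Phi(A,a)$ extending the identity, and hence is the structure map of $\Phi(A,a)$. Taking $(A,a)=(SX,\mu^S_X)$ gives (6), and the general case gives $\Phi=\sigma^*$. ∎

Let $T,T'$ be as in Section 4, and put $R=T_{\mathcal U+\mathcal U'}$. Lemma 2, applied to all three theories, identifies $\mathrm{EM}(R)$ with the category of spaces carrying both a $T$-algebra and a $T'$-algebra structure. By Lemma 4, the two projections are $i^*$ and $i'^*$ for monad maps $i:T\to R$ and $i':T'\to R$.

Let $\sigma:T\to S$ and $\sigma':T'\to S$ be monad maps. Exactly one concrete functor $\mathrm{EM}(S)\to\mathrm{EM}(R)$ has projections $\sigma^*$ and $\sigma'^*$, namely

$$(A,a)\mapsto(A,a\sigma_A,a\sigma'_A).$$

By Lemma 4, exactly one monad map $\rho:R\to S$ satisfies $\rho i=\sigma$ and $\rho i'=\sigma'$. So $R$ is the coproduct of $T$ and $T'$.

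By Lemma 3, the strong monads form a full subcategory of the monads, and it contains $T$, $T'$ and $R$. So $R$ is the coproduct there too. ∎

## 6. The hypotheses

**Continuous theories.** In [1] the complete case is stated using the Cauchy completion $\mathbb CT_{\mathcal U}$ of the monad on $\mathbf{Met}$, for *continuous* $\mathcal U$. This means that $\mathcal U$ is axiomatized by schemata

$$\{x_i=_{\varepsilon_i}y_i\}_{i\le k}\vdash s=_\varepsilon t\qquad\text{for all rational }\varepsilon_i\ge0\text{ and }\varepsilon\ge\varphi(\varepsilon_1,\dots,\varepsilon_k),$$

with $\varphi$ continuous. Such theories are basic, and are closed under sum and tensor. We check that $\mathbb CT_{\mathcal U}$ is our monad on $\mathbf{CMet}$.

Let $A$ be a model in $\mathbf{Met}$, and extend its operations by continuity to its completion $\bar A$. Suppose an assignment $\iota$ in $\bar A$ satisfies the premises above. For rational $\delta>0$, choose an assignment $\iota_\delta$ in $A$ within $\delta$ of $\iota$. It satisfies the premises with each $\varepsilon_i$ replaced by $\varepsilon_i+2\delta$, so

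$$d(s[\iota_\delta],t[\iota_\delta])\le\varphi(\varepsilon_1+2\delta,\dots,\varepsilon_k+2\delta).$$

Letting $\delta\to0$ shows that $\bar A$ is a model. Homomorphisms into complete algebras extend uniquely to completions, so the completion of a free model is the free complete model. Our theorem therefore contains Theorems 5.4 and 6.17 of [1].

**Beyond continuity.** For other basic theories, completing the free model can fail. Adapting [1, Remark 3.7], take a constant $c_q$ for each rational $q\in[0,1)\cup(3,4]$, with the axioms

$$\vdash c_p=_{|p-q|}c_q\qquad\text{and}\qquad\{x=_2y\}\vdash x=_1y.$$

The free model on $\varnothing$ in $\mathbf{Met}$ is this set of rationals. Its completion contains $1$ and $3$, so it is not a model. Lemma 1 and the theorem still apply to this theory in $\mathbf{CMet}$.

**"Basic" cannot be dropped.** Let $\mathcal U_0$ have two constants $c,e$ and no axioms. Let $\mathcal U$ add the non-basic axiom $\{c=_1e\}\vdash x=_0y$. In free $\mathcal U_0$-models we have $d(c,e)=\infty$, so they satisfy $\mathcal U$, and $T_{\mathcal U}=T_{\mathcal U_0}$.

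Let $\mathcal U'$ have the empty signature and the axiom $\vdash x=_1y$. By the theorem, the coproduct and the tensor of $T_{\mathcal U}$ and $T_{\mathcal U'}$ are both $T_{\mathcal U_0+\mathcal U'}$, which sends $\varnothing$ to a two-point space. But every model of $\mathcal U+\mathcal U'=\mathcal U\otimes\mathcal U'$ has exactly one point. So both (a) and (b) fail for this pair.
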